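\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Flog}{F^{\mathrm{log}}}
\newcommand{\Floc}{F^{\mathrm{loc}}}
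\newcommand{\Cord}{\operatorname{C}_{\mathrm{ord}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Ft}{\widetilde{F}}

\begin{document}

\title{Gromov--Witten theory of smooth anticanonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in all genera, the maximal tangency invariants of a del Pezzo surface of degree at least three relative to a smooth anticanonical curve. They are the invariants of an open toric Calabi--Yau threefold, obtained by unrolling the local surface along a toric boundary. This extends the logarithmic-open correspondence from singular to smooth boundaries, and shows that the unrefined topological vertex computes the Nekrasov--Shatashvili limit of the local plane. The proof triangularises the transfer operator of the vertex. The logarithmic theory is its leading eigenvalue and the local theory is its trace. We deduce a closed formula for the Betti numbers of moduli of one-dimensional sheaves on the plane, compare nodal and smooth cubics in all genera, and prove the remaining hypergeometric conjecture of Barrott and Nabijou.
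\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Let $E\subseteq\PP^2$ be a smooth cubic, and count the curves which meet $E$ in a single point. In genus zero these counts reproduce the invariants of the local plane \cite{Tak,Gat,vGGR}. In higher genus they do not: the two theories differ by infinitely many corrections built from the Gromov--Witten theory of $E$ \cite{BFGW}.

For a nodal cubic the situation is better. Van Garrel, Nabijou and Schuler \cite{vGNS} identify the counts, in every genus and with no corrections, with the invariants of an open toric Calabi--Yau threefold. We prove the same identity for the smooth cubic. The threefold is now a covering space, instead of an open subset of a local surface.

A \textbf{smooth anticanonical pair} $(S\,|\,E)$ is a del Pezzo surface $S$ with a smooth curve $E\in|-K_S|$. For a class $\beta$ with $w\coloneqq E\cdot\beta>0$, let $\GW_{g,\beta}(S\,|\,E)$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ stable logarithmic maps with one marking, of tangency $w$. We normalise as in \cite[Theorem~A]{vGNS}:
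\[
\Flog_\beta(S\,|\,E)\coloneqq\frac{(-1)^{w-1}}{2\sin(w\hbar/2)}\sum_{g\geq0}\GW_{g,\beta}(S\,|\,E)\,\hbar^{2g-1}.
\]

Suppose $K_S^2\geq3$. Then $S$ is deformation equivalent to a smooth toric surface $S_0$ with $-K_{S_0}$ nef \cite[Proposition~4.1]{KM}, and we may take $S_0=S$ if $K_S^2\geq6$. We use the deformation to identify curve classes. The toric boundary of $S_0$ is a cycle of rational curves $D_1,\ldots,D_n$. Let $X$ be the formal neighbourhood of this cycle in the total space of $K_{S_0}$.

The \textbf{unrolled threefold} $\Xt$ is the universal cover of $X$. It is a formal toric Calabi--Yau threefold whose compact curves form an infinite chain $(C_j)_{j\in\Z}$, with $C_j$ lying over $D_{j\bmod n}$. For $\PP^2$, every $C_j$ has normal bundle $\OO(1)\oplus\OO(-3)$. The invariants $\GW^T_{g,\gamma}(\Xt)$ are defined by localising with respect to the Calabi--Yau torus $T$.

\subsection{Logarithmic-open correspondence (Section~\ref{sec:pairs})}

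\begin{customthm}{A}[Theorem~\ref{thm:main}]\label{A}
Let $(S\,|\,E)$ be a smooth anticanonical pair with $K_S^2\geq3$. For every $\beta$ with $E\cdot\beta>0$ we have
\[
\Flog_\beta(S\,|\,E)=\sum_{[\gamma]\mapsto\beta}\ \sum_{g\geq0}\GW^T_{g,\gamma}(\Xt)\,\hbar^{2g-2},
\]
where $[\gamma]$ runs over curve classes on $\Xt$ lying over $\beta$, up to deck transformations.
\end{customthm}

The sum over $[\gamma]$ has finitely many nonzero terms, and the topological vertex evaluates each in closed form. In terms of localisation on the local surface, the theorem says that the logarithmic-local correspondence holds in all genera once we discard the maps which wind around the toric boundary.

\subsection{The transfer operator (Section~\ref{sec:transfer})}
Put $q=e^{\ii\hbar}$ and $\{m\}=q^{m/2}-q^{-m/2}$. For a partition $\lambda$, let $c(\square)$ be the content of a box and set
\[
\kappa_\lambda=2\sum_{\square\in\lambda}c(\square),\qquad e_w(\lambda)=1+\{w\}^2\sum_{\square\in\lambda}q^{w\,c(\square)}.
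\]
The vertex formula for $X$ is the trace of an operator $\sT$ on Fock space, which carries a partition once around the boundary. We determine its spectrum. Write $k=K_{S_0}^2$. For $\bd\in\N^n$ write $w(\bd)=-K_{S_0}\cdot\sum_j d_jD_j$, and let $\Ft_\bd$ be the free energy of $\Xt$ in multidegree $\bd$, up to deck transformations.

\begin{customthm}{B}[Theorem~\ref{thm:spectrum}]\label{B}
The operator $\sT$ is conjugate to a triangular operator whose diagonal entries are indexed by partitions and equal
\[
\Lambda_\lambda=\big((-1)^kQ_1\cdots Q_n\big)^{|\lambda|}\,q^{k\kappa_\lambda/2}\exp\Big(\sum_{\bd}\Ft_\bd\,e_{w(\bd)}(\lambda)\,Q^\bd\Big).
\]
\end{customthm}

So the leading eigenvalue $\Lambda_\emptyset$ determines all the others. Theorem~\ref{A} follows because the sum $\sum_\lambda\Lambda_\lambda$ has exactly the shape of the elliptic curve corrections in \cite{BFGW}.

\subsection{Sheaves on the plane (Section~\ref{sec:sheaves})}
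Let $M_d$ be the moduli space of stable one-dimensional sheaves on $\PP^2$ of degree $d$ and Euler characteristic one. Its normalised Poincar\'e polynomial is
\[
\Omega_d(q)=(-1)^{d+1}q^{-(d^2+1)/2}\sum_jb_{2j}(M_d)\,q^j .
\]
These polynomials make up the Nekrasov--Shatashvili limit of the refined theory of the local plane. Let $W_{\mu\nu}$ be the two-leg vertex \eqref{eq:W}. Put $Z_0=1$ and
\[
Z_N=\sum_{\lambda^1,\ldots,\lambda^N}W_{\emptyset\lambda^1}W_{\lambda^1\lambda^2}\cdots W_{\lambda^N\emptyset}\prod_{j=1}^N(-Q)^{|\lambda^j|}q^{\kappa_{\lambda^j}/2}.
\]

\begin{customthm}{C}[Theorem~\ref{thm:sheaves}]\label{C}
For every $d\geq1$ we have
\[
\sum_{\ell|d}\frac{\Omega_{d/\ell}(q^\ell)}{\ell^2\,\{\ell\}}=-\frac{\{3d\}}{d}\,[Q^d]\log\frac{Z_d}{Z_{d-1}}.
\]
\end{customthm}

\subsection{Nodal and smooth cubics (Sections~\ref{sec:nodal}--\ref{sec:twolines})}
Barrott and Nabijou \cite{BN} degenerate $E$ to the coordinate triangle. This splits the genus zero invariants of $(\PP^2|E)$ into contributions $\Cord(d_1,d_2,d_3)$, which record the degrees of the limit curve over the three lines. By \cite[Theorem~G]{vGNS}, the contribution $\Cord(d,0,0)$ is the invariant of a nodal cubic $D$. Theorem~\ref{A} extends both statements to all genera.

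\begin{customthm}{D}[Theorem~\ref{thm:nodal}]\label{D}
Consider the sum in Theorem~\ref{A} for $(\PP^2|E)$ in degree $d$. Each of the three classes supported on a single curve contributes $\Flog_d(\PP^2|D)$. In genus zero, the classes of multidegree $\bd$ contribute $(-1)^{d-1}\Cord(\bd)/3d$ in total.
\end{customthm}

Two hypergeometric formulae are proposed in \cite[Conjecture~5.9]{BN}. The one-line formula is proved in \cite{vGNS}. We prove the two-line formula.

\begin{customthm}{E}[Theorem~\ref{thm:twolines}]\label{E}
For $d_1,d_2\geq1$ we have
\[
\Cord(d_1,d_2,0)=\frac{6}{d_1d_2}\binom{4d_1+2d_2-1}{d_1-1}\binom{2d_1+4d_2-1}{d_2-1}.
\]
\end{customthm}

\subsection{Context}

\subsubsection{Enumerative correspondences}
The logarithmic-open correspondence was proposed for Looijenga pairs by Bousseau, Brini and van Garrel \cite{BBvG}. It is established for classes of two-component pairs in \cite{vGNS,Sch}. In these works the boundary is singular.

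For a smooth boundary, the closest earlier result is the correspondence of Bousseau, Fan, Guo and Wu \cite{BFGW}, on which our proof depends. Guo and Wu \cite{GW} combine it with the vertex to compute the polynomials $\Omega_d$, and Wang and Yang \cite{WY} use the vertex to study their leading coefficients. Those computations concern the local plane itself. The new point here is that the elliptic curve corrections are exactly the contributions of winding maps, so that they disappear on the cover.

\subsubsection{Scattering}
Bousseau \cite{Bou} and Gr\"afnitz \cite{Gra} compute the invariants of smooth pairs recursively, from a scattering diagram on an unfolded affine cylinder. That picture suggested the unrolled threefold. The factorisation in Section~\ref{sec:triang} is an algebraic form of quantum scattering \cite{BouQ}, although we use no tropical correspondence theorem.

\subsubsection{Free fermions}
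The operator form of the vertex is due to \cite{ORV}, and we use the operators of \cite{OP}. Fermionic descriptions of toric diagrams with loops are developed in \cite{WYZ}. Lemma~\ref{lem:shift} is the shift symmetry of Nakatsu and Takasaki \cite{NT}.

\subsection{Prospects}
Del Pezzo surfaces of degree one and two have no nef toric degeneration \cite{KM}, and Theorem~\ref{A} does not cover them. Proposition~\ref{prop:resum} holds in every degree, which suggests that a transfer operator exists there too. We also leave open the positivity of $\Cord(\bd)$ when all three degrees are nonzero.

\subsection{Assumptions}
We work over $\mathbb{C}$. Section~\ref{sec:transfer} concerns any smooth projective toric surface with $-K$ nef. Section~\ref{sec:resum} concerns any smooth anticanonical pair, and Section~\ref{sec:proof} adds the condition $K_S^2\geq3$. Section~\ref{sec:cubics} concerns $\PP^2$. Rational functions of $q^{1/2}$ are identified with their expansions in $\hbar$.

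\section{The transfer operator}\label{sec:transfer}

\noindent In this section we express the partition function of $X$ in terms of the free energy of $\Xt$. No logarithmic geometry is involved.

\subsection{Setup and statement}\label{sec:setup}
Let $S_0$ be a smooth projective toric surface with $-K_{S_0}$ nef. Set
\[
r_j=D_j^2,\qquad w_j=r_j+2\geq0,\qquad\epsilon_j=(-1)^{r_j},
\]
and extend these periodically to $j\in\Z$. Then $\sum_{j=1}^nw_j=k>0$ and $\prod_{j=1}^n\epsilon_j=(-1)^k$. The dense torus $T$ of $S_0$ acts canonically on $K_{S_0}$ and preserves the volume form, so it is the Calabi--Yau torus.

For $\bd\in\N^n$ let $\GW^T_{g,\bd}(X)$ be the total contribution of the localisation graphs of genus $g$ and degree $d_j$ over $D_j$. Define $\GW^T_{g,\gamma}(\Xt)$ in the same way for $\gamma=\sum_j\gamma_jC_j$. These are rational numbers \cite{LLLZ}. The second vanishes unless the support of $\gamma$ is an interval. For $\bd\neq0$ put
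\[
\Ft_\bd=\sum_{[\gamma]\mapsto\bd}\ \sum_{g\geq0}\GW^T_{g,\gamma}(\Xt)\,\hbar^{2g-2}.
\]
Let $Z$ be the partition function of $X$, that is, the exponential of $\sum_{g,\bd}\GW^T_{g,\bd}(X)\hbar^{2g-2}Q^\bd$. Let $Z_N$ be the partition function of the subchain $C_1\cup\cdots\cup C_N$ of $\Xt$, in which $C_j$ has weight $Q_{j\bmod n}$.

The topological vertex theorem \cite{LLZ,LLLZ}, in the conventions of \cite[Section~5.1]{KM}, states that
\begin{equation}\label{eq:vertex}
Z=\sum_{\lambda^1,\ldots,\lambda^n}\ \prod_{j=1}^n(\epsilon_jQ_j)^{|\lambda^j|}\,q^{r_j\kappa_{\lambda^j}/2}\,W_{\lambda^j\lambda^{j+1}},\qquad\lambda^{n+1}=\lambda^1.
\end{equation}
The formula for $Z_N$ has the same edge and vertex factors, with $\lambda^0=\lambda^{N+1}=\emptyset$. The vertex factor is \cite{ORV,LLZ}
\begin{equation}\label{eq:W}
W_{\mu\nu}=s_\mu(q^\rho)\,s_\nu(q^{\mu+\rho})=q^{(\kappa_\mu+\kappa_\nu)/2}\sum_\eta s_{\mu/\eta}\,s_{\nu/\eta}\Big|_{p_m=(-1)^{m-1}/\{m\}},
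\end{equation}
where $\rho=(-\tfrac12,-\tfrac32,\ldots)$ and $p_m$ are the power sums. In Section~\ref{sec:fock} we define $\sT$ so that $Z=\operatorname{Tr}\sT$.

\begin{theorem}[Theorem~\ref{B}]\label{thm:spectrum}
The operator $\sT$ is conjugate to a triangular operator with diagonal entries $\Lambda_\lambda$. In particular
\begin{equation}\label{eq:trace}
Z=\sum_\lambda\big((-1)^kQ_1\cdots Q_n\big)^{|\lambda|}\,q^{k\kappa_\lambda/2}\exp\Big(\sum_{\bd}\Ft_\bd\,e_{w(\bd)}(\lambda)\,Q^\bd\Big).
\end{equation}
\end{theorem}

\subsection{Fock space}\label{sec:fock}
Let $\Fock$ be the space of symmetric functions over $\Q(q^{1/2})$, with the orthonormal basis $|\lambda\rangle=s_\lambda$. For $0\neq v=(a,b)\in\Z^2$ let $P_v$ be the operator $\mathcal{E}_a(\ii b\hbar)$ of \cite[Section~2.2]{OP}. Write $(a,b)\wedge(a',b')=ab'-a'b$. We use the following facts from that reference.
\begin{enumerate}
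\item[(F1)] $P_{(a,b)}$ lowers $|\lambda|$ by $a$. For $m>0$, the operator $P_{(-m,0)}$ is multiplication by $p_m$ and $P_{(m,0)}$ is its adjoint.
\item[(F2)] For $b\neq0$, the operator $P_{(0,b)}$ is diagonal. Its eigenvalue on $|\lambda\rangle$ is the regularised sum $\sum_{i\geq1}q^{b(\lambda_i-i+1/2)}=e_b(\lambda)/\{b\}$.
\item[(F3)] $[P_v,P_{v'}]=\{v\wedge v'\}P_{v+v'}$ if $v+v'\neq0$, and $[P_{(a,b)},P_{(-a,-b)}]=a$.
\end{enumerate}
Define the quantum dilogarithms and edge operators
\[
\Psi_v(c)=\exp\Big(\sum_{m\geq1}\frac{(-1)^{m-1}c^m}{m\{m\}}P_{mv}\Big),\qquad\Gamma_\pm=\Psi_{(\pm1,0)}(1),\qquad\sD_j|\lambda\rangle=(\epsilon_jQ_j)^{|\lambda|}q^{w_j\kappa_\lambda/2}|\lambda\rangle .
\]
For $a\neq0$, the operator $P_{(a,b)}$ moves one fermion from a position $l$ to $l-a$, with weight $q^{b(l-a/2)}$. Such a move changes $\kappa/2$ by $-a(l-a/2)$. Hence
\begin{equation}\label{eq:framing}
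\sD_jP_{(a,b)}\sD_j^{-1}=(\epsilon_jQ_j)^{-a}P_{(a,\,b-w_ja)}.
\end{equation}
Now set
\begin{equation}\label{eq:Tj}
\sT_j\coloneqq\Gamma_+\sD_j\Gamma_-=\Gamma_+\,\Psi_{(-1,w_j)}(\epsilon_jQ_j)\,\sD_j,\qquad\sT\coloneqq\sT_1\cdots\sT_n,\qquad\sD\coloneqq\sD_1\cdots\sD_n.
\end{equation}
Let $\mm=(Q_1,\ldots,Q_n)$. The second expression for $\sT_j$ shows that it acts on $\Fock[[Q]]$ and has finite rank modulo each power of $\mm$. Its trace is therefore defined, and is invariant under conjugation.

By (F1), the sum over $\eta$ in \eqref{eq:W} equals $\langle\mu|\Gamma_-\Gamma_+|\nu\rangle$. The two factors $q^{\kappa/2}$ adjacent to each edge turn $r_j$ into $w_j$. So the vertex formulae become
\begin{equation}\label{eq:operatorform}
Z=\operatorname{Tr}\sT,\qquad Z_N=\langle\emptyset|\sT_1\cdots\sT_N|\emptyset\rangle .
\end{equation}

\subsection{Triangularisation}\label{sec:triang}
We first place the operators in a pro-nilpotent group. With the convention $P_{(0,0)}=\mathrm{Id}$, put
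\[
Y_{\bd,a}=Q^\bd P_{(a,\,w(\bd))},\qquad\text{for }\bd\in\N^n,\quad a\geq-2|\bd|,\quad(\bd,a)\neq(0,0).
\]
Let $\mathfrak{g}$ be the space of formal series in the $Y_{\bd,a}$ with coefficients in $\Q(q^{1/2})$. By (F3), the bracket $[Y_{\bd,a},Y_{\bd',a'}]$ is a multiple of $Y_{\bd+\bd',a+a'}$. Thus $\mathfrak{g}$ is a Lie algebra. It is graded by the positive integer $3|\bd|+a$, with finite-dimensional graded pieces.

Modulo $\mm^N$, a fixed vector of $\Fock$ is annihilated by every product of sufficiently large degree. So $G=\exp\mathfrak{g}$ acts on $\Fock[[Q]]$.

Write $\mathfrak{g}=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ according to the sign of $a$, and let $N_-,H,N_+$ be the corresponding subgroups. The group $H$ is abelian and normalises $N_\pm$. The group $N_+$ fixes $|\emptyset\rangle$. The group $N_-$ fixes $\langle\emptyset|$ and is trivial modulo $\mm$.

Every $g\in G$ factors uniquely as
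\begin{equation}\label{eq:birkhoff}
g=U\,e^h\,V,\qquad U\in N_-,\quad h\in\mathfrak{h},\quad V\in N_+,
\end{equation}
by induction on the degree. Modulo $\mm^N$, the factors depend only on $g$ modulo $\mm^N$.

The next lemma is the reason that one eigenvalue determines the rest. For $h\in\mathfrak{h}$ let $h(\lambda)$ be its eigenvalue on $|\lambda\rangle$.

\begin{lemma}\label{lem:diagonal}
If $h\in\mathfrak{h}$ and $h(\emptyset)=\sum_\bd f_\bd Q^\bd$, then $h(\lambda)=\sum_\bd f_\bd\,e_{w(\bd)}(\lambda)\,Q^\bd$ for all $\lambda$.
\end{lemma}

\begin{proof}
In multidegree $\bd$ the space $\mathfrak{h}$ is spanned by $Y_{\bd,0}$. If $w(\bd)>0$ the claim follows from (F2), since $e_w(\emptyset)=1$. If $w(\bd)=0$ then $Y_{\bd,0}$ is scalar and $e_0(\lambda)=1$.
\end{proof}

\begin{lemma}\label{lem:step}
To each $U\in N_-$ one can assign $U'\in N_-$, $h\in\mathfrak{h}$ and $V\in N_+$ with
\[
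\sT\,U=U'\,e^h\,\sD\,V,
\]
in such a way that $U',h,V$ modulo $\mm^{N+1}$ depend only on $U$ modulo $\mm^N$.
\end{lemma}

\begin{proof}
Let $\mathbf{e}_j\in\N^n$ be the $j$th basis vector. For $a>0$, equation \eqref{eq:framing} gives
\[
\sD_j\,Y_{\bd,-a}=\epsilon_j^a\,Y_{\bd+a\mathbf{e}_j,\,-a}\,\sD_j,\qquad Y_{\bd,a}\,\sD_j=\epsilon_j^a\,\sD_j\,Y_{\bd+a\mathbf{e}_j,\,a}.
\]
So there are endomorphisms $\phi_j^\pm$ of $N_\pm$ with $\sD_jU=\phi_j^-(U)\sD_j$ and $V\sD_j=\sD_j\phi_j^+(V)$. Both raise the $\mm$-adic order of every basis element. By \eqref{eq:Tj},
\[
\sT_jU=\Big(\Gamma_+\,\Psi_{(-1,w_j)}(\epsilon_jQ_j)\,\phi_j^-(U)\Big)\sD_j .
\]
The bracketed operator lies in $G$. Modulo $\mm^{N+1}$ it depends only on $U$ modulo $\mm^N$. Factor it using \eqref{eq:birkhoff} and move $\sD_j$ past the last factor. This gives $\sT_jU\in N_-\cdot H\sD_jN_+$, with the required dependence on $U$.

Apply this for $j=n,n-1,\ldots,1$ in turn, each time to the $N_-$ factor just produced. Since $\sD_j$ commutes with $H$ and $H$ normalises $N_+$, we have
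\[
(H\sD_1N_+)\cdots(H\sD_nN_+)\subseteq H\sD N_+ ,
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Put $U_0=1$ and iterate Lemma~\ref{lem:step}:
\begin{equation}\label{eq:iterate}
\sT\,U_m=U_{m+1}\,e^{h_m}\,\sD\,V_m .
\end{equation}
We have $U_1\equiv U_0$ modulo $\mm$, so by induction $U_{m+1}\equiv U_m$ modulo $\mm^{m+1}$. Hence $U_m,h_m,V_m$ converge to limits $U,h,V$, and
\[
U^{-1}\sT\,U=e^h\,\sD\,V .
\]
The operator $V-1$ strictly lowers $|\lambda|$. So the right-hand side is triangular, with diagonal entries
\[
\big((-1)^kQ_1\cdots Q_n\big)^{|\lambda|}\,q^{k\kappa_\lambda/2}\,e^{h(\lambda)}.
\]
By Lemma~\ref{lem:diagonal} it remains to prove that $h(\emptyset)=\sum_\bd\Ft_\bd Q^\bd$.

Applying \eqref{eq:iterate} to the vacuum gives $\sT U_m|\emptyset\rangle=e^{h_m(\emptyset)}U_{m+1}|\emptyset\rangle$. Together with \eqref{eq:operatorform} and $\langle\emptyset|U_m=\langle\emptyset|$, this yields
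\[
h_m(\emptyset)=\log Z_{(m+1)n}-\log Z_{mn}.
\]
The right-hand side is the total contribution of the classes $\gamma$ which are supported in $[1,(m+1)n]$ and whose last nonzero entry lies in $[mn+1,(m+1)n]$. Suppose that $\gamma$ has connected support and total degree at most $mn$. Then its orbit under deck transformations contains exactly one such class. Therefore $h_m(\emptyset)\equiv\sum_\bd\Ft_\bd Q^\bd$ modulo $\mm^{mn+1}$, and we let $m\to\infty$.
\end{proof}

\section{Smooth anticanonical pairs}\label{sec:pairs}

\noindent We now compare \eqref{eq:trace} with the logarithmic theory. We first rewrite the correspondence of \cite{BFGW} as a sum over partitions, and then show that such a sum determines its leading term.

\subsection{The elliptic curve corrections}\label{sec:resum}
Let $(S\,|\,E)$ be any smooth anticanonical pair and put $k=E^2$. Let $\Floc=\sum_g\Floc_g\hbar^{2g-2}$ be the generating series of the invariants of $K_S$ in nonzero classes, and let $\Flog=\sum_\beta\Flog_\beta(S\,|\,E)\,Q^\beta$. For a series $f=\sum_{E\cdot\beta>0}f_\beta Q^\beta$ define
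\[
\mathcal{S}(f)=\sum_\lambda\big((-1)^kQ^E\big)^{|\lambda|}\,q^{k\kappa_\lambda/2}\exp\Big(\sum_\beta f_\beta\,e_{E\cdot\beta}(\lambda)\,Q^\beta\Big).
\]

\begin{proposition}\label{prop:resum}
We have $\exp\Floc=\mathcal{S}(\Flog)$.
\end{proposition}

This is a reformulation of two known theorems, which we now state. Let $\partial Q^\beta=(E\cdot\beta)Q^\beta$ and set
\[
\Phi_g=\sum_\beta\frac{(-1)^{E\cdot\beta-1}}{E\cdot\beta}\,\GW_{g,\beta}(S\,|\,E)\,Q^\beta,\qquad\Phi=\sum_{g\geq0}\Phi_g\hbar^{2g-2},\qquad\widetilde{Q}=(-1)^kQ^E\exp(-\partial^2\Phi_0).
\]
Write $\langle\tau_{a_1}\cdots\tau_{a_m}\rangle_{h,e}$ for the connected stationary invariants of $E$ in genus $h$ and degree $e$. The first theorem is \cite[Theorem~1.4]{BFGW}:
\begin{equation}\label{eq:BFGW}
\Floc_g=\Phi_g+\frac{\delta_{g,1}}{24}\partial^2\Phi_0+\sum\frac{(-1)^{h-1}}{m!}\,\widetilde{Q}^{\,e}\,\langle\tau_{a_1}\cdots\tau_{a_m}\rangle_{h,e}\prod_{j=1}^m\big(k\,\delta_{a_j,1}\delta_{g_j,0}-\partial^{a_j+2}\Phi_{g_j}\big).
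\end{equation}
The sum runs over $m,e,h\geq0$ and ordered tuples of pairs $(a_j,g_j)\in\N^2\setminus\{(0,0)\}$ with $h+\sum g_j=g$ and $\sum a_j=2h-2$.

The series in \cite{BFGW} also contain classical terms, polynomial in $\log Q$. We have cancelled these from the two sides. The third derivative of the cubic term survives as the summand $k\,\delta_{a_j,1}\delta_{g_j,0}$. The term $-\frac1{24}\log((-1)^k\widetilde{Q})$ in the genus one series of $E$ survives as $\frac1{24}\partial^2\Phi_0$.

The second theorem is the Gromov--Witten/Hurwitz correspondence for an elliptic curve \cite{OP}. Define $\mathbf{p}_a(\lambda)$ by the regularised expansion
\begin{equation}\label{eq:pa}
\sum_{i\geq1}e^{z(\lambda_i-i+1/2)}=\frac1z+\sum_{a\geq1}\mathbf{p}_a(\lambda)\frac{z^a}{a!},
\end{equation}
so that $\mathbf{p}_1=|\lambda|-\frac1{24}$ and $\mathbf{p}_2=\kappa_\lambda$. Then
\begin{equation}\label{eq:OP}
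\exp\Big(\sum\frac{y^e}{m!}\,t_{a_1}\cdots t_{a_m}\langle\tau_{a_1}\cdots\tau_{a_m}\rangle_{h,e}\Big)=\sum_\lambda y^{|\lambda|}\exp\Big(\sum_{a\geq0}t_a\frac{\mathbf{p}_{a+1}(\lambda)}{(a+1)!}\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:resum}]
Multiply \eqref{eq:BFGW} by $\hbar^{2g-2}$ and sum over $g$. Since $\sum a_j=2h-2$, we have
\[
(-1)^{h-1}\hbar^{2g-2}=\prod_j(\ii\hbar)^{a_j}\hbar^{2g_j}.
\]
Next restore the excluded insertions $(a_j,g_j)=(0,0)$, each with weight $-\partial^2\Phi_0$. By the divisor equation and $\langle\tau_0\rangle_{1,0}=-\frac1{24}$, doing so absorbs the exponential in $\widetilde{Q}$ and the term $\frac1{24}\partial^2\Phi_0$. We find that $\Floc-\Phi$ is the logarithm of \eqref{eq:OP} at
\[
y=(-1)^kQ^E,\qquad t_a=(\ii\hbar\,\partial)^{a+2}\Phi+\delta_{a,1}\,\ii\hbar k .
\]
The constant term of $t_1$ produces the factor $q^{k\kappa_\lambda/2}$.

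Now fix $\beta$ and put $w=E\cdot\beta$ and $z=\ii\hbar w$. Let $\Phi_\beta$ be the coefficient of $Q^\beta$ in $\Phi$. After multiplying \eqref{eq:OP} by $e^\Phi$, the coefficient of $Q^\beta$ in the exponent of the $\lambda$ summand is
\[
\Phi_\beta\Big(1+\sum_{a\geq0}z^{a+2}\frac{\mathbf{p}_{a+1}(\lambda)}{(a+1)!}\Big)=\Phi_\beta\,\frac{z\,e_w(\lambda)}{\{w\}}=\Phi_\beta\,\frac{w\hbar}{2\sin(w\hbar/2)}\,e_w(\lambda)=\Flog_\beta\,e_w(\lambda).
\]
The first equality uses \eqref{eq:pa} and (F2).
\end{proof}

\subsection{Proof of the correspondence}\label{sec:proof}
Assume now that $k\geq3$, and choose $S_0$ as in the introduction.

\begin{theorem}[Theorem~\ref{A}]\label{thm:main}
For every $\beta$ with $E\cdot\beta>0$ we have $\Flog_\beta(S\,|\,E)=\sum_{\bd\mapsto\beta}\Ft_\bd$.
\end{theorem}

\begin{proof}
Effective classes on $S$ are effective on $S_0$, by semicontinuity. We work with formal series in the effective classes of $S_0$, graded by degree with respect to an ample divisor. Substitute $Q_j=Q^{D_j}$, so that $Q_1\cdots Q_n=Q^E$. Write
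\[
\sum_\bd\Ft_\bd Q^\bd=\Ft^0+\Ft^+,
\]
where the two summands collect the terms with $w(\bd)=0$ and $w(\bd)>0$. Since $e_0(\lambda)=1$, equation \eqref{eq:trace} reads
\[
\log Z=\Ft^0+\log\mathcal{S}(\Ft^+).
\]
Every term of $\log\mathcal{S}(\Ft^+)$ has positive anticanonical degree, because $k>0$. So $\log\mathcal{S}(\Ft^+)$ is precisely the part of $\log Z$ of positive anticanonical degree.

In a class of positive anticanonical degree, every stable map to the total space of $K_{S_0}$ factors through the zero section. The moduli space is therefore proper, and localisation computes the ordinary local invariants of $S_0$. These agree with the local invariants of $S$ \cite[Proposition~2.4]{KM}. Using Proposition~\ref{prop:resum} we obtain
\[
\mathcal{S}(\Ft^+)=\exp\Floc=\mathcal{S}(\Flog).
\]

It remains to see that $\mathcal{S}$ is injective. Suppose that $f-f'$ is nonzero, with lowest homogeneous part $\delta$. The summands of $\mathcal{S}(f)-\mathcal{S}(f')$ with $\lambda\neq\emptyset$ carry a factor $Q^E$, so their degree is greater than that of $\delta$. The summand with $\lambda=\emptyset$ is $e^f-e^{f'}$, whose lowest part is $\delta$. Hence $\mathcal{S}(f)\neq\mathcal{S}(f')$.
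\end{proof}

\begin{remark}
The first winding map for $\PP^2$ is the coordinate triangle. It corresponds to $\lambda=(1)$ in \eqref{eq:trace} and contributes $-Q^3$. Accordingly, the genus one Gopakumar--Vafa invariant in degree three is $-10$ for the local plane and $-9$ for the unrolled plane.
\end{remark}

\section{Plane cubics}\label{sec:cubics}

\noindent In this section $S=S_0=\PP^2$, so that $n=3$, $w_j=3$ and $\epsilon_j=-1$. We prove Theorems~\ref{C}, \ref{D} and~\ref{E}.

\subsection{Sheaves}\label{sec:sheaves}
Set $Q_1=Q_2=Q_3=Q$. Then $Z_N$ is the series displayed in the introduction.

\begin{theorem}[Theorem~\ref{C}]\label{thm:sheaves}
For every $d\geq1$ we have
\[
\sum_{\ell|d}\frac{\Omega_{d/\ell}(q^\ell)}{\ell^2\,\{\ell\}}=-\frac{\{3d\}}{d}\,[Q^d]\log\frac{Z_d}{Z_{d-1}}.
\]
\end{theorem}

\begin{proof}
Bousseau's sheaves/Gromov--Witten correspondence \cite{Bou}, together with $\chi$-independence \cite{MS}, states that
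\[
\frac{(-1)^{d-1}}{3d}\sum_{g\geq0}\GW_{g,d}(\PP^2|E)\,\hbar^{2g-1}=\ii\sum_{\ell|d}\frac{\Omega_{d/\ell}(q^\ell)}{\ell^2\,\{\ell\}}.
\]
So the left-hand side of the theorem equals $-\{3d\}\Flog_d/3d$.

The invariants of $\Xt$ are preserved by the translation $C_j\mapsto C_{j+1}$, whose cube generates the deck group. A class of degree $d$ with connected support involves at most $d$ curves. Hence $[Q^d]\log(Z_d/Z_{d-1})$ counts each such class once up to translation. Theorem~\ref{thm:main} gives $\Flog_d=3\,[Q^d]\log(Z_d/Z_{d-1})$.
\end{proof}

For example, $[Q^2]\log(Z_2/Z_1)=2/\{1\}^2-1/(2\{2\}^2)$. This gives $\Omega_2=-\{6\}/\{1\}$, in agreement with $M_2\cong\PP^5$.

\subsection{Degenerating the cubic}\label{sec:nodal}
Let $\Delta\subseteq\PP^2$ be the coordinate triangle. Following \cite{BN}, take a smooth divisor in $\PP^2\times\mathbb{A}^1$ whose general fibre is a smooth cubic and whose central fibre is $\Delta$. Consider genus zero stable logarithmic maps of degree $d$ with maximal tangency.

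Gysin restriction to $0\in\mathbb{A}^1$ produces a virtual class on the space of maps to the central fibre \cite[Theorem~A]{BN}. Every such map factors through $\Delta$ \cite[Lemma~4.5]{BN}. The number $\Cord(\bd)$ is the degree of the virtual class on the open and closed locus of maps of multidegree $\bd$.

Let $D$ be an irreducible nodal cubic, and define $\Flog_d(\PP^2|D)$ by the same formula as $\Flog_d(\PP^2|E)$.

\begin{theorem}[Theorem~\ref{D}]\label{thm:nodal}
We have $\Ft_{(d,0,0)}=\Flog_d(\PP^2|D)$. For every $\bd$ of total degree $d$ we have
\[
\Cord(\bd)=(-1)^{d-1}\,3d\cdot[\hbar^{-2}]\,\Ft_\bd .
\]
\end{theorem}

\begin{proof}
The series $\Ft_{(d,0,0)}$ is the free energy of $\OO_{\PP^1}(1)\oplus\OO_{\PP^1}(-3)$ in degree $d$. The first statement is therefore \cite[Theorems~A and~D]{vGNS}, applied to the blowup of the node.

For the second statement we use an equivariant form of the genus zero logarithmic-local correspondence. Put $M=\Mbar_{0,0}(\PP^2,d)$ and $W=H^0(\PP^2,K^{-1})$. The universal cubic in $\PP^2\times W$ is smooth. It is preserved by $T'=T\times\mathbb{G}_m$, where the second factor scales $W$ through a character $\chi$.

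Push the virtual class of maximally tangent maps to this pair forward to $M\times W$. By homotopy invariance we obtain a class $\Theta\in A^{T'}_*(M)$. Logarithmic virtual classes commute with any base change of $W$ that is transverse to the universal cubic, since the logarithmic normal bundle is then pulled back from the base. We claim that
\begin{equation}\label{eq:theta}
\Theta=(-1)^{d-1}\,3d\cdot e^{T'}\big(R^1\pi_*f^*K\otimes\chi^{-1}\big).
\end{equation}

To check this, approximate $BT'$ by $B=(\PP^N)^3$ with $N$ large. Use the first two factors for $T$, and let $\chi$ correspond to $\OO(l,l,1)$. For $l\gg0$ the line bundle induced by $K^{-1}\otimes\chi$ on the associated $\PP^2$-bundle over $B$ is very ample. A general section of it cuts out a smooth divisor, and defines a section of the associated $W$-bundle. Pulling back along this section turns \eqref{eq:theta} into \cite[Theorem~1.1]{vGGR} for that divisor and the fibre class. This proves the claim.

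Now restrict to $T$. The point of $W$ defining $\Delta$ is $T$-fixed. Gysin restriction to this point shows that $\Theta$ is the pushforward of an equivariant lift of the virtual class of \cite{BN}. This lift is a sum of classes supported on the loci of maps to $\Delta$ of fixed multidegree. These loci are closed, $T$-stable and pairwise disjoint in $M$.

By localisation, $\Cord(\bd)$ is therefore the contribution to $\int_M\Theta$ of the fixed components of multidegree $\bd$. By \eqref{eq:theta} this equals $(-1)^{d-1}3d\cdot\GW^T_{0,\bd}(X)$. Finally, a localisation graph of genus zero is a tree. It lifts to $\Xt$ uniquely up to deck transformations, with the same automorphisms and the same contribution. So $\GW^T_{0,\bd}(X)=[\hbar^{-2}]\Ft_\bd$.
\end{proof}

\subsection{The two-line formula}\label{sec:twolines}

\begin{theorem}[Theorem~\ref{E}]\label{thm:twolines}
For $d_1,d_2\geq1$ we have
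\[
\Cord(d_1,d_2,0)=\frac{6}{d_1d_2}\binom{4d_1+2d_2-1}{d_1-1}\binom{2d_1+4d_2-1}{d_2-1}.
\]
\end{theorem}

Set $Q_3=0$, so that $\sum_\bd\Ft_\bd Q^\bd=\log Z_2$. We write $Z_2$ as the vacuum expectation of an element of $G$, and compute the middle factor in \eqref{eq:birkhoff} to leading order in $\hbar$.

\subsubsection{Reduction to three dilogarithms}

\begin{lemma}\label{lem:shift}
For $b>0$ we have $P_{(a+b,b)}\Gamma_-\Gamma_+=\Gamma_-\Gamma_+P_{(a,b)}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift $P_{(a,b)}\mapsto P_{(a+1,b)}$, with $b$ fixed. By (F3), bracketing with $P_{(\pm m,0)}$ acts as $\pm\{mb\}\sigma^{\pm m}$. So conjugation by $\Gamma_+$ acts as $\prod_j(1+q^j\sigma)$, and conjugation by $\Gamma_-^{-1}$ acts as $\prod_j(1+q^j\sigma^{-1})$, where $j=\frac{1-b}2,\frac{3-b}2,\ldots,\frac{b-1}2$. The first product is $\sigma^b$ times the second.
\end{proof}

By \eqref{eq:framing} and \eqref{eq:operatorform} we have
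\[
Z_2=\langle\emptyset|\,\Psi_{(1,3)}(-Q_1)\,\Gamma_-\Gamma_+\,\Psi_{(-1,3)}(-Q_2)\,|\emptyset\rangle .
\]
Move the first factor past $\Gamma_-\Gamma_+$ using Lemma~\ref{lem:shift}, and use $\langle\emptyset|\Gamma_-=\langle\emptyset|$. This gives
\begin{equation}\label{eq:three}
Z_2=\langle\emptyset|g|\emptyset\rangle,\qquad g=\Psi_{(1,0)}(1)\,\Psi_{(-2,3)}(-Q_1)\,\Psi_{(-1,3)}(-Q_2)\in G.
\end{equation}
Factor $g=Ue^hV$ as in \eqref{eq:birkhoff}. Then $\log Z_2=h(\emptyset)$.

\subsubsection{The classical limit}
Series in the elements $Y_{\bd,a}/\ii\hbar$, with coefficients in $\Q[[\ii\hbar]]$, form a Lie algebra. It contains the logarithms of the three factors of $g$, and hence those of $U$, $e^h$ and $V$. At $\hbar=0$ it becomes a Poisson algebra, in which $Y_{\bd,a}/\ii\hbar$ becomes $Q^\bd x^ay^{3|\bd|}$ and $\{x,y\}=xy$.

Write the limit of $h$ as $\sum_\bd h_\bd Q^\bd y^{3|\bd|}$. By (F2) we have $[\hbar^{-2}]\Ft_\bd=-h_\bd/3|\bd|$. Theorem~\ref{thm:nodal} then gives $\Cord(\bd)=(-1)^{|\bd|}h_\bd$. So it suffices to compute
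\begin{equation}\label{eq:L}
L(Q_1,Q_2)\coloneqq\sum_\bd3|\bd|\,h_\bd\,Q^\bd=\sum_\bd3|\bd|\,\Cord(\bd)\,(-Q)^\bd .
\end{equation}

Let $R=\Q[[z,Q_1z^{-2},Q_2z^{-2}]]$. A \textbf{loop} is a pair $(x,y)$ such that $x/z$ and $y$ are units of $R$. The classical limit of $G$ acts on loops on the right, by substitution into its adjoint action. The dilogarithm $\Psi_{(a,b)}(c)$ acts by
\[
(x,y)\longmapsto\big(x(1+c\,x^ay^b)^{-b},\ y(1+c\,x^ay^b)^{a}\big).
\]
The element $e^h$ fixes $y$ and multiplies $x$ by $\exp(-L(Q_1y^3,Q_2y^3))$.

Call a loop \textbf{outer} if $x/z$ and $y$ contain no positive powers of $z$, and \textbf{inner} if they contain no negative powers. In both cases its \textbf{leading term} is the pair of coefficients of $z^0$ in $x/z$ and $y$.

\begin{lemma}\label{lem:loops}
Let $p_-$ be an outer loop and $p_+$ an inner loop, with leading terms $(c_-,1)$ and $(c_+,1)$. If $p_-\cdot g=p_+$ then $e^L=c_-/c_+$.
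\end{lemma}

\begin{proof}
The group $N_-$ preserves outer loops and their leading terms, and $N_+$ does the same for inner loops. So $p_-\cdot Ue^h$ is outer with leading term $(c_-e^{-L},1)$. It equals $p_+\cdot V^{-1}$, which is inner with leading term $(c_+,1)$.
\end{proof}

\subsubsection{An explicit solution}
Define $s,t\in\mm\subseteq\Q[[Q_1,Q_2]]$ implicitly by
\begin{equation}\label{eq:st}
Q_1=-s\,(u_1u_2)^3,\qquad Q_2=-t\,(u_1u_2)^3,\qquad\text{where}\quad u_1=\frac{1-s}{1-st},\quad u_2=\frac{1-t}{1-st}.
\end{equation}

\begin{lemma}\label{lem:solution}
We have $e^L=(u_1u_2)^{-9}$.
\end{lemma}

\begin{proof}
Put $c=-u_2^3/u_1^3$, $a=t/c$ and $b=sc$. Consider the loop
\[
x=z\,\frac{(1-a/z)^3}{(1-bz)^3},\qquad y=u_2^{-3}\,\frac{(1-a/z)(1-cz)}{(1-bz)^2}.
\]
We regard it as lying between the second and third factors of \eqref{eq:three}. The monomials of those two factors are
\[
A_1=-Q_1x^{-2}y^3=-Q_1u_2^{-9}\,\frac{z(1-cz)^3}{(z-a)^3},\qquad A_2=-Q_2x^{-1}y^3=-Q_2u_2^{-9}\,\frac{(1-cz)^3}{z(1-bz)^3}.
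\]
Substituting \eqref{eq:st} gives
\[
A_1(1/b)=-1,\qquad A_2(a)=-1,\qquad x(1/c)=-1,\qquad A_1(1/c)=0 .
\]

\emph{The inner loop.} Since $A_2(a)=-1$, the quotient $B_2=(1+A_2)/(1-a/z)$ is a polynomial in $z$ divided by $(1-bz)^3$. Its value at $z=0$ is $Q_2u_2^{-9}/a=u_2^{-3}$. Applying the third factor of $g$ to $(x,y)$ gives
\[
p_+=\Big(\frac{z}{(1-bz)^3B_2^3},\ \frac{u_2^{-3}(1-cz)}{(1-bz)^2B_2}\Big).
\]
This is an inner loop with leading term $(u_2^9,1)$.

\emph{The outer loop.} Since $A_1(1/b)=-1$, the quotient $B_1=(1+A_1)/(1-bz)$ is a cubic polynomial in $z$ divided by $(z-a)^3$. So it contains no positive powers of $z$. Its value at $z=\infty$ is $-Q_1u_2^{-9}c^3/b=u_1^{-3}$. Applying the inverse of the second factor of $g$ to $(x,y)$ gives
\[
x'=z\,(1-a/z)^3B_1^3,\qquad y'=u_2^{-3}(1-a/z)(1-cz)B_1^2 .
\]
We have $x'=x(1+A_1)^3$, so $x'(1/c)=-1$. Hence $B_0=(1+x')/(1-cz)$ contains no positive powers of $z$. Its value at $z=\infty$ is $-u_1^{-9}/c=u_1^{-6}u_2^{-3}$. Applying the inverse of the first factor of $g$ gives
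\[
p_-=\big(x',\ u_2^{-3}(1-a/z)B_1^2/B_0\big).
\]
This is an outer loop with leading term $(u_1^{-9},1)$.

By construction $p_-\cdot g=p_+$, and Lemma~\ref{lem:loops} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twolines}]
Write $u_i=(1+y_i)^{-1}$ and $\xi_i=-Q_i$. Since $1-u_1=su_2$ and $1-u_2=tu_1$, equation \eqref{eq:st} becomes
\[
y_1=\xi_1(1+y_1)^4(1+y_2)^2,\qquad y_2=\xi_2(1+y_1)^2(1+y_2)^4 .
\]
Let $\nu$ be a parameter. Put $d=d_1+d_2$, $m_1=\nu+4d_1+2d_2$ and $m_2=\nu+2d_1+4d_2$. The Lagrange--Good inversion formula gives
\begin{align*}
[\xi_1^{d_1}\xi_2^{d_2}]\,(u_1u_2)^{-\nu}&=\frac{(m_1-4d_1)(m_2-4d_2)-4d_1d_2}{m_1m_2}\binom{m_1}{d_1}\binom{m_2}{d_2}\\
&=\frac{\nu(\nu+2d)}{d_1d_2}\binom{m_1-1}{d_1-1}\binom{m_2-1}{d_2-1}.
\end{align*}
Differentiate at $\nu=0$ and use Lemma~\ref{lem:solution}. We obtain
\[
[\xi_1^{d_1}\xi_2^{d_2}]\,L=\frac{18d}{d_1d_2}\binom{4d_1+2d_2-1}{d_1-1}\binom{2d_1+4d_2-1}{d_2-1}.
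\]
By \eqref{eq:L} the left-hand side equals $3d\cdot\Cord(d_1,d_2,0)$.
\end{proof}

\end{document}
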